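# Optimal inference for seasonal long-memory time series at every aggregation size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggregates of a seasonal long-memory process are commonly analyzed with the model obtained by letting the aggregation size $m$ tend to infinity. The existing large-sample theory assumes that the data follow this limiting model exactly. We study $N$ actual aggregates of a Gaussian, possibly non-stationary, SARFIMA process whose fine-scale short-memory component is unknown. We expand their spectral density to all orders in $m$. When $m$ grows as any positive power of $N$, a corrected Whittle estimator is asymptotically normal and, outside a discrete set of exponents, locally asymptotically minimax. The optimal covariance is a step function of the exponent, and its first value is that of the limiting model. We then remove every condition on $m$. Uniformly in $m\ge2$, the minimax rate is $\ell/\sqrt N$ for the regular memory parameter and $\sqrt{\ell/N}$ for each seasonal one, where $\ell=\log(mN)/\log m$.

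*Keywords:* asymptotic efficiency; minimax rate; seasonal long memory; spectral density; temporal aggregation; Whittle likelihood.

## 1. Introduction

Many series, such as traffic counts and rainfall totals, are recorded as sums over blocks of $m$ consecutive time points. Summation weakens short-range dependence and preserves long memory. For ARFIMA processes, Tsai and Chan [18] and Man and Tiao [14] identified the limit as $m\to\infty$, and Tsai [17] studied its Whittle estimator. Chan and Tsai [3] extended this theory to seasonal ARFIMA (SARFIMA) processes whose periods are multiples of $m$. Their Theorem 1 gives the limiting spectral density. Their Theorem 2 shows that the Whittle estimator is $\sqrt N$-consistent and asymptotically normal for Gaussian data drawn from that limit. Tsai, Rachinger and Chan [19] treated a bivariate version.

In practice $m$ is finite, and the simulations in [3] show that the remaining short memory can cause a bias of several standard errors. The structure of finite aggregates was studied by Hassler [8] and del Barrio Castro and Rachinger [7]. The closeness of ARFIMA processes to their limit was studied by Veitch, Gorst-Rasmussen and Gefferth [21].

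Likelihood theory for a fixed parametric model is well developed; see Dahlhaus [6], Lieberman, Rosemarin and Rousseau [13], Cohen et al. [5] and Takabatake, Yu and Zhang [16]. Velasco and Robinson [22], Hualde and Robinson [10] and, semiparametrically, Arteche [2] allowed non-stationary memory. Two works are closest to ours. Chong and Mies [4] proved local asymptotic normality for Gaussian arrays with a finite-dimensional parameter and a singularity at frequency zero. Iouditsky, Moulines and Soulier [11] obtained the minimax rate $\sqrt{\log N/N}$ for the memory parameter of an unaggregated series with an analytic short-memory component. To our knowledge, the attainable accuracy for aggregates has not been determined.

We answer two questions. First, for $m$ growing as a power of $N$, we find the optimal asymptotic covariance and an estimator attaining it. This extends Theorem 2 of [3] to actual aggregates and shows when its covariance can be achieved. Second, we find the minimax rates of all memory parameters for every $m\ge2$.

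Section 2 describes the model, and Section 3 expands its spectral density. Sections 4 and 5 answer the two questions. Section 6 concludes, and the proofs are in the Appendix.

## 2. SARFIMA models with unspecified short memory

Let $1\le z_1<\dots<z_c$ be known integers, let $B$ be the backshift operator, and suppose
$$(1-B)^d\prod_{j=1}^c\Phi_j(B^{mz_j})(1-B^{mz_j})^{D_j}Y_t=\prod_{j=1}^c\Theta_j(B^{mz_j})e_t .$$
The real numbers $d$ and $D_j$ include any integer differencing. The polynomials $\Phi_j,\Theta_j$ have known orders, constant term one, and roots outside the unit circle. As in [3], $D_1$ is fixed at zero if $z_1=1$.

The process $\{e_t\}$ is centered, stationary and Gaussian, with spectral density $\sigma_e^2g$. Fix $\rho>0$ and $\Lambda>1$. We assume only that $g$ lies in the class $\mathcal G$ of even $2\pi$-periodic functions that are analytic and bounded by $\Lambda$ in $|\operatorname{Im}\lambda|<\rho$, with $g(0)=1$ and $g\ge1/\Lambda$ on the real line. Every stationary invertible ARMA model is covered by some $\rho$ and $\Lambda$.

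Let $\xi$ collect $d$, the $D_j$ and the coefficients of the $\Phi_j,\Theta_j$. It ranges over a compact set $\Xi$ with non-empty interior, on which $d>-1/2$. This is the condition for the series defining the limiting model to converge. Put
$$\alpha=2d+2>1,\qquad \sigma^2=\sigma_e^2m^{2d+1},\qquad v=\log\sigma^2,\qquad \theta=(\xi,v)\in\Xi\times\mathbb R .$$

Fix an integer $q\ge1+\max_\Xi\max(d,D_1,\dots,D_c)$. With $X_T=\sum_{t=m(T-1)+1}^{mT}Y_t$, set
$$U_T=(1-B)^q\prod_j(1-B^{z_j})^qX_T .$$
As in [3], inference is conditional on initial values. Thus an estimator is a function of $U_1,\dots,U_N$. Write $I_N(\omega)=|\sum_{T=1}^NU_Te^{iT\omega}|^2/(2\pi N)$.

## 3. Spectral density of the aggregates

Write $\langle\omega\rangle=|2\sin(\omega/2)|$. By the aliasing formula, as in Theorem 1(a) of [3], $\{U_T\}$ has spectral density
$$f_{\theta,g}=\sigma^2S_D\frac{A_\Theta}{A_\Phi}F_{\alpha,g},\qquad F_{\alpha,g}(\omega)=m^{-\alpha}\sum_{k=0}^{m-1}\Big\langle\frac{\omega+2\pi k}{m}\Big\rangle^{-\alpha}g\Big(\frac{\omega+2\pi k}m\Big).\tag{1}$$
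Here
$$S_D=\langle\omega\rangle^{2q+2}\prod_j\langle z_j\omega\rangle^{2q-2D_j},\qquad A_\Theta=\prod_j|\Theta_j(e^{iz_j\omega})|^2,$$
and $A_\Phi$ is defined likewise.

The limiting model replaces $F_{\alpha,g}$ by $Z_\alpha$, where $Z_\gamma(\omega)=\sum_{k\in\mathbb Z}|\omega+2\pi k|^{-\gamma}$. This is a sum of two Hurwitz zeta functions, up to the factor $(2\pi)^{-\gamma}$. It continues analytically in $\gamma$, has a single pole at $\gamma=1$ with residue $1/\pi$, and vanishes at $\gamma=0,-2,\dots$. Hence
$$Z^\circ_\gamma(\omega)=\Gamma(\gamma/2)\{Z_\gamma(\omega)-Z_\gamma(\pi)\}$$
is entire in $\gamma$. For $\tau\ge0$, define the possibly empty vector of correction terms
$$\mathbf b_\alpha=\begin{cases}\big((\alpha-2j-1)Z_{\alpha-2j}:\ 2\le2j\le\tau\big),&\alpha-1\ge\tau,\\[2pt] \big(1,\ Z^\circ_{\alpha-2j}:\ 2\le2j\le\tau\big),&\alpha-1\le\tau .\end{cases}$$
Both forms are allowed at equality. Finally, define $c_j=c_j(\alpha,g)$ by
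$$g(\lambda)\Big\{\frac{\lambda}{2\sin(\lambda/2)}\Big\}^\alpha=\sum_{j\ge0}c_j\lambda^{2j}.$$

**Theorem 1.** *The following hold uniformly in $m\ge2$, $g\in\mathcal G$ and $\xi\in\Xi$.*

(a) *For non-integer $\alpha$ there is a number $\kappa(\alpha,g)$, linear in $g$, such that for every integer $J\ge\alpha/2$,*
$$F_{\alpha,g}=\sum_{j=0}^Jc_jm^{-2j}Z_{\alpha-2j}+\kappa m^{1-\alpha}+\sum_{n\ge1}r_n\cos n\omega,\qquad |r_n|\le n^{\alpha-1}\Big(\frac{CJ}{mn}\Big)^{2J+2}.\tag{2}$$
*The constant $C$ does not depend on $J$.*

(b) *Let $\alpha_0-1\ne\tau$. There is $\epsilon>0$ such that, for all $\alpha$ near $\alpha_0$ and uniformly in $\omega$,*
$$F_{\alpha,g}=Z_\alpha+\beta^\top\mathbf b_\alpha+O(m^{-\tau-\epsilon})Z_\alpha$$
*for some $\beta=\beta(\alpha,g,m)=O(m^{-\epsilon})$.*

**Remark 1.** The term $j=0$ is the limit found in [3]. The short memory enters at the orders $m^{-2},m^{-4},\dots$ and at one further order, $m^{-(2d+1)}$.

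## 4. Corrected spectral likelihood estimator and its large sample properties

Let $\mathcal P$ consist of $0$ and the seasonal frequencies $2\pi k/z_j$, modulo $2\pi$. Let $\mathcal T_N$ be the set of $\omega\in[-\pi,\pi]$ at distance at least $1/\log N$ from $\mathcal P$. Put
$$f(\omega;\theta,\beta)=\sigma^2S_D\frac{A_\Theta}{A_\Phi}(Z_\alpha+\beta^\top\mathbf b_\alpha).$$
We let $(\hat\theta,\hat\beta)$ minimize
$$\mathcal L_N(\theta,\beta)=\frac1{4\pi}\int_{\mathcal T_N}\Big\{\log f(\omega;\theta,\beta)+\frac{I_N(\omega)}{f(\omega;\theta,\beta)}\Big\}d\omega$$
over $\theta\in\Xi\times\mathbb R$ and $|\beta|\le1/\log N$. With the gradient taken in $(\theta,\beta)$ at $\beta=0$, set
$$\mathcal I_\tau(\theta)=\frac1{4\pi}\int_{-\pi}^\pi(\nabla\log f)(\nabla\log f)^\top d\omega .$$
Let $\Sigma_\tau(\theta)$ be the $\theta$-block of $\mathcal I_\tau(\theta)^{-1}$.

**Theorem 2.** *Let $\theta_0=(\xi_0,v_0)$ with $\xi_0$ interior to $\Xi$, and let $\tau\ne2d_0+1$. Assume that no other $\xi\in\Xi$ gives a limiting spectral density proportional to that of $\xi_0$, and that $\mathcal I_\tau(\theta_0)$ is non-singular. Let $m=m_N$.*

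(a) *If $\limsup\log N/(2\log m)\le\tau$, then under any sequence of true values $\theta_N=(\xi_N,v_N)$ and $g_N\in\mathcal G$ with $\xi_N\to\xi_0$,*
$$\sqrt N(\hat\theta-\theta_N)\ \Rightarrow\ \mathcal Z\sim N(0,\Sigma_\tau(\theta_0)).$$

(b) *If $\log N/(2\log m)\to\tau\notin\{2,4,6,\dots\}$, then for every bounded, continuous, symmetric and quasi-convex loss $\mathsf w\ge0$,*
$$\lim_{\epsilon\downarrow0}\liminf_{N\to\infty}\ \inf_{T_N}\ \sup_{|\theta-\theta_0|<\epsilon,\ g\in\mathcal G}E\,\mathsf w\big(\sqrt N(T_N-\theta)\big)=E\,\mathsf w(\mathcal Z).$$
*The infimum is over all estimators, and $\hat\theta$ attains the bound.*

**Remark 2.** If $\tau<\min(2,2d_0+1)$, then $\mathbf b_\alpha$ is empty near $\alpha_0$. In that case $\Sigma_\tau=\Sigma_0$ is the covariance in Theorem 2 of [3], written for $\log\sigma^2$. If $\tau>\min(2,2d_0+1)$, then $\mathbf b_\alpha$ contains a positive function. Its score is not orthogonal to the constant score of $v$, so $\Sigma_\tau-\Sigma_0$ is positive semi-definite and non-zero. The threshold for attaining the covariance of [3] is therefore
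$$m=N^{1/\min(4,\,4d_0+2)}.$$
The design with the largest biases in [3] has $d=-0.1$ and $m=60$. At $N=1024$, this $m$ is below the threshold.

**Remark 3.** In [3], the fractional parts of each $D_j$ and of $d+\sum_jD_j$ must lie in $[0,1/2)$. Theorem 2 has no such restriction and needs no search over differencing orders. If $d_0$ is not an integer, $\mathcal I_\tau$ is non-singular whenever the matrix $\mathcal I_0$ of [3] is; see Section A.3.

## 5. Optimal rates for arbitrary aggregation size

The number of corrections in Theorem 2 increases without bound as $m$ grows more slowly. The next result determines what this costs. It requires no identifiability of the seasonal ARMA coefficients, and $m$ may stay fixed. Put
$$\ell=\frac{\log(mN)}{\log m}.$$

**Theorem 3.** (a) *There are estimators $\tilde d,\tilde D_j$ such that*
$$\lim_{x\to\infty}\limsup_{N\to\infty}\ \sup_{m\ge2}\ \sup_{\theta,\,g}P\Big(|\tilde d-d|>\frac{x\ell}{\sqrt N}\ \text{ or }\ \max_j|\tilde D_j-D_j|>x\sqrt{\frac\ell N}\Big)=0 .$$

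(b) *For every non-empty open $\Xi_0\subset\Xi$ there are $\epsilon>0$ and $N_0$ such that, for all $N\ge N_0$, all $m\ge2$ and every estimator $T$,*
$$\sup_{\xi\in\Xi_0,\,v,\,g}P\Big(|T-d|\ge\frac{\epsilon\ell}{\sqrt N}\Big)\ge\frac14,\qquad \sup_{\xi\in\Xi_0,\,v,\,g}P\Big(|T-D_j|\ge\epsilon\sqrt{\frac\ell N}\Big)\ge\frac14 .$$
*The second bound holds for each $j$ with $z_j\ge2$.*

**Remark 4.** Uniformly $\sqrt N$-consistent estimation of a memory parameter is thus possible if and only if $\liminf\log m/\log N>0$. The lower bounds in Theorems 2 and 3 use only moving averages $\{e_t\}$ of order $O(\ell)$. They therefore hold within the SARFIMA family when the orders of $\{e_t\}$ are unknown.

**Remark 5.** For $m=2$ the rate for $d$ is $\log N/\sqrt N$. For comparable analytic classes without aggregation it is $\sqrt{\log N/N}$ [11]. Summing in pairs already costs a factor $\sqrt{\log N}$.

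## 6. Concluding remarks

We have determined the minimax rates of the memory parameters for all $N$ and $m\ge2$, and the optimal covariance for non-critical polynomial growth of $m$. We have not determined the exact constants at the critical exponents or when $\ell\to\infty$. The estimator in Theorem 3 uses the constants of $\mathcal G$ and was not designed for computation. Adaptive versions, non-Gaussian data and finite-sample performance remain to be studied.

## Appendix: Proofs

Constants $C$, and those implied by $O$ and $\asymp$, do not depend on $N,m,g$ or on the integers $J,K$ below. Integrals in $\omega$ and norms $\|\cdot\|_2$ are over $[-\pi,\pi]$. The sets of minimizers defining our estimators are scale equivariant, so in upper bounds we take the true $\sigma$ to be 1.

Separating the term $k=0$ in (1) gives
$$F_{\alpha,g}=|\omega|^{-\alpha}F_1+F_2\asymp|\omega|^{-\alpha},\qquad F_1(0)=1.\tag{3}$$
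Because $\alpha>1$, the even functions $F_1,F_2$ and their $\alpha$-derivatives are analytic and uniformly bounded in a fixed complex neighborhood of $[-\pi,\pi]$. Hence $f_{\theta,g}$ is uniformly Lipschitz, and
$$f_{\theta,g}\asymp\prod_{\nu\in\mathcal P}\langle\omega-\nu\rangle^{\mu_\nu},\qquad \mu_\nu=(2q-2d)1_{\{\nu=0\}}+\sum_{j:\,z_j\nu\in2\pi\mathbb Z}(2q-2D_j).\tag{4}$$
Taking $\nu=2\pi/z_c,2\pi/z_{c-1},\dots$ in turn expresses the $D_j$ as affine functions of the $\mu_\nu$ with $\nu\ne0$. Then $\mu_0$ determines $d$.

For non-integer $\gamma$, we regard $Z_\gamma$ and $\langle\cdot\rangle^{-\gamma}$ as periodic distributions, by analytic continuation in $\gamma$. Against a smooth function vanishing at 0 to order greater than $\gamma$, they act by ordinary integration. Put $a(\gamma)=\pi^{-1}\sin(\pi\gamma/2)\Gamma(1-\gamma)$. By Hurwitz's formula and by Hosking [9], their respective Fourier coefficients are
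$$a(\gamma)n^{\gamma-1}\ \ (n\ge1),\qquad \kappa_\gamma(n)=a(\gamma)\frac{\Gamma(n+\gamma/2)}{\Gamma(n+1-\gamma/2)}\ \ (n\ge0),\tag{5}$$
and $Z_\gamma$ has mean zero. If $h=\langle\cdot\rangle^{-\alpha}g$, the $n$th coefficient of $F_{\alpha,g}$ is $m^{1-\alpha}\hat h(mn)$.

### A.1. Proof of Theorem 1

First let $\operatorname{Re}\alpha<0$, and put $\rho_1=\min(\rho,1)/2$. In $\hat h(t)=(2\pi)^{-1}\int_0^{2\pi}he^{it\lambda}d\lambda$, replace the path by the other three sides of the rectangle of height $\rho_1$. For integers $t\ge0$ this gives
$$\hat h(t)=\frac{\sin(\pi\alpha/2)}\pi\int_0^{\rho_1}\sum_{j\ge0}(-1)^jc_ju^{2j-\alpha}e^{-tu}du+O(e^{-\rho_1t}).\tag{6}$$
The last term is entire in $\alpha$, and $|c_j|\le C(2\rho_1)^{-2j}$.

For $t\ge1$, extend the integrals of the terms $j\le J$ to $(0,\infty)$. Then
$$\hat h(t)=\sum_{j\le J}c_j\,a(\alpha-2j)\,t^{\alpha-1-2j}+R_J(t).$$
The sum over $j>J$ on $(0,\rho_1)$ and the sum over $j\le J$ on $(\rho_1,\infty)$ are both bounded by $C^Ju^{2J+2-\operatorname{Re}\alpha}$. So $R_J$ is analytic for $\operatorname{Re}\alpha<2J+3$. For bounded $\alpha$ with $\operatorname{Re}\alpha\le2J$,
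$$|R_J(t)|\le(CJ)^{2J+2}t^{\operatorname{Re}\alpha-2J-3}.$$
By (5), this proves (2) for $\operatorname{Re}\alpha<0$, with $\kappa=\hat h(0)$ and $r_n=2m^{1-\alpha}R_J(mn)$. By (6), $\kappa$ is meromorphic with poles only at odd integers, and away from them it is bounded uniformly in $g$. Analytic continuation proves (a), also for complex $\alpha$.

For (b), fix $J>\max(\tau,\alpha_0)$. Let $j_1=1$ if $\alpha_0-1<\tau$, and let $j_1=\lfloor\tau/2\rfloor+1$ otherwise. For $j\ge j_1$, subtract from $Z_{\alpha-2j}$ its polar part; what remains is $O(Z_\alpha)$. The constant terms in (2) now total
$$\kappa m^{1-\alpha}+\sum_{j=j_1}^J\frac{c_jm^{-2j}}{\pi(\alpha-2j-1)}.$$
This is analytic near $\alpha_0$, since all other terms are. By the maximum principle on a circle of small radius $\epsilon$, it is $O(m^{1-\alpha_0+\epsilon}+m^{-2j_1})$.

If $\alpha_0-1>\tau$, the constant belongs to the remainder in (b). Otherwise it is absorbed by the first component of $\mathbf b_\alpha$. The terms with $2\le2j\le\tau$ are absorbed by $\mathbf b_\alpha$ with coefficients $O(m^{-2j})$. All remaining terms are $O(m^{-2\lfloor\tau/2\rfloor-2})Z_\alpha$. ∎

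### A.2. Two lemmas on Gaussian series

**Lemma 1.** *Let the spectral density $f$ have bounded Lipschitz norm. For bounded $\phi$,*
$$E\Big|\int\phi(I_N-f)\Big|\le CN^{-1/2}\|\phi f\|_2+C\|\phi\|_\infty N^{-1}\log N .$$
*If $\phi_N$ is even, $\|\phi_N\|_\infty=N^{o(1)}$ and $\phi_Nf_N\to h$ in $L^2$, then $\sqrt N\int\phi_N(I_N-f_N)\Rightarrow N(0,4\pi\|h\|_2^2)$.*

*Proof.* We may assume $\phi$ is even. The Fejér mean $EI_N$ is uniformly within $CN^{-1}\log N$ of $f$. Let $T(\phi)=(\hat\phi(j-k))_{j,k\le N}$. Then $\int\phi I_N=U^\top T(\phi)U/N$ has variance $8\pi^2N^{-2}\operatorname{tr}\{T(\phi)T(f)\}^2$. Also
$$\|T(\phi)T(f)-T(\phi f)\|_{HS}^2\le\|\phi\|_\infty^2\sum_k|k||\hat f(k)|^2\le C\|\phi\|_\infty^2 .$$
Moreover, $\|T(h)\|^2_{HS}/N$ is at most $\|h\|_2^2/2\pi$ and converges to it. This gives the bound and the limiting variance. The eigenvalues of the normalized quadratic form are $O(N^{-1/2+o(1)})$, which gives normality. ∎

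Suppose $\phi$ depends smoothly on a parameter in a neighborhood of a compact set, with each derivative bounded by a power of $\log N$. Lemma 1 and Sobolev's inequality then give
$$E\sup\Big|\int\phi(I_N-f)\Big|\le N^{-1/2+o(1)}.\tag{7}$$

**Lemma 2.** *Let $f$ satisfy (4), and let $P_f$ be the corresponding law of $U_1,\dots,U_N$. Let $h,h_N$ be even, with the perturbed densities below positive almost everywhere.*

(a) *The total variation distance between $P_f$ and $P_{f(1+h)}$ is at most $C\sqrt N\|h\|_2$.*

(b) *If $f_N/f\to1$ uniformly and $\sqrt Nh_N\to h$ in $L^2$, then under $P_{f_N}$,*
$$\log\frac{dP_{f_N(1+h_N)}}{dP_{f_N}}=\Delta_N(h)-\frac{\|h\|_2^2}{8\pi}+o_P(1),$$
*where $\Delta_N$ is linear and $\Delta_N(h)\Rightarrow N(0,\|h\|_2^2/4\pi)$.*

*Proof.* Let $\Pi$ be the projection in $L^2(f)$ onto polynomials in $e^{i\omega}$ of degree below $N$. Let $p_n$ be the orthonormal polynomials, and put
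$$\mathcal K_N(\omega)=\sum_{n<N}|p_n(e^{i\omega})|^2=\sup_{\deg p<N}\frac{|p(e^{i\omega})|^2}{\int|p|^2f}.$$
We need an inequality of Nikolskii type. The function $|p(z)|^2\prod_\nu|z-e^{i\nu}|^{\mu_\nu}$ is subharmonic, as is the same function formed with the reversed polynomial. So its means over circles of radius at most $1+1/N$ are at most $C$ times its mean over the unit circle. The sub-mean inequality on discs of radius $1/N$ now gives $\mathcal K_Nf\le CN$. Therefore
$$\|\Pi h\Pi\|_{HS}^2\le\int h^2\mathcal K_Nf\le CN\|h\|_2^2.\tag{8}$$
After whitening, the two covariance matrices are $I$ and $I+A$ with $A=\Pi h\Pi$. If $\|A\|_{HS}\le1/2$, the Kullback–Leibler divergence is at most $\|A\|_{HS}^2$, and Pinsker's inequality proves (a). Otherwise (a) is trivial.

By Szegő's theorem, the finite-past prediction variances converge to $2\pi\exp\{(2\pi)^{-1}\int\log f\}$. Equivalently, $\int\log(2\pi|p_n|^2f)\to0$; see [15, Chapter 2]. Pinsker's inequality gives $|p_n|^2f\to1/2\pi$ in $L^1$, and so $\mathcal K_Nf/N\to1/2\pi$ in $L^1$. By the extremal formula for $\mathcal K_N$, this persists with $f_N$ in place of $f$.

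For a trigonometric polynomial $h$, the operator $(1-\Pi)h\Pi$ has bounded rank and norm. Hence
$$\|\Pi h\Pi\|^2_{HS}/N\to\|h\|_2^2/2\pi,\qquad \|\Pi h\Pi\|_{op}=o(\sqrt N).$$
By (8), both statements extend to $h\in L^2$, and $\Pi h_N\Pi$ is within $o(1)$ of $A=N^{-1/2}\Pi h\Pi$ in Hilbert–Schmidt norm. With $\varepsilon$ standard normal, the log-likelihood ratio is then $\frac12(\varepsilon^\top A\varepsilon-\operatorname{tr}A)-\frac14\operatorname{tr}A^2+o_P(1)$. This proves (b). ∎

### A.3. Proof of Theorem 2

(a) Let $f_N$ be the true density. Theorem 1(b) gives $\vartheta_N=(\theta_N,\beta_N)$ with $\beta_N=O(N^{-\epsilon})$ and
$$f_N/f(\cdot;\vartheta_N)=1+o(N^{-1/2})\quad\text{uniformly}.\tag{9}$$
The ratio $\mathbf b_\alpha/Z_\alpha$ is uniformly bounded, so $f(\cdot;\theta,\beta)/f(\cdot;\theta,0)\to1$ uniformly over admissible parameters.

For given $(\xi,\beta)$, the minimizing $e^v$ is the mean of $I_N/f(\cdot;(\xi,0),\beta)$ over $\mathcal T_N$. Put $r_\xi=f(\cdot;(\xi_N,0),0)/f(\cdot;(\xi,0),0)$. Its mean over $\mathcal T_N$ is bounded below. Apply (7) to each of the two forms of $\mathbf b_\alpha$. Up to a term free of $(\xi,\beta)$ and a uniform $o_P(1)$, the profile criterion equals
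$$\min_v\frac1{4\pi}\int_{\mathcal T_N}\{r_\xi e^{-v}-1-\log(r_\xi e^{-v})\}.$$
This vanishes at $\xi_N$. The integrand is non-negative, so a lower bound results from replacing $\mathcal T_N$ by a fixed $\mathcal T_{N_0}$. Identifiability and compactness then bound the expression away from zero outside any neighborhood of $\xi_0$. Thus $\hat\xi\to\xi_0$ in probability, and $\hat v\to0$ by dominated convergence.

The derivatives of $\log f$ have at most powers of logarithms as singularities. By (7) and dominated convergence, $\nabla^2\mathcal L_N\to\mathcal I_\tau(\theta_0)$ in probability, uniformly on shrinking neighborhoods of $((\xi_0,0),0)$. By (9) and Lemma 1,
$$\sqrt N\,\nabla\mathcal L_N(\vartheta_N)\Rightarrow N(0,\mathcal I_\tau(\theta_0)).$$
Since $\mathcal L_N(\hat\theta,\hat\beta)\le\mathcal L_N(\vartheta_N)$, Taylor's formula gives $(\hat\theta,\hat\beta)-\vartheta_N=O_P(N^{-1/2})$. The minimizer is therefore interior with probability tending to one. Expanding the score equation proves (a).

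(b) Attainment follows from (a), which holds along arbitrary sequences. By continuity of $\Sigma_\tau$, it suffices to prove the lower bound for non-integer $\alpha_0$. We may then replace the non-constant components of $\mathbf b_\alpha$ by the $Z_{\alpha-2j}$ without changing $\Sigma_\tau$. By (2), the components of $\beta$ are $c_jm^{-2j}$ for $1\le j\le J=\lfloor\tau/2\rfloor$, together with $\kappa m^{1-\alpha}$ if $\alpha_0-1<\tau$.

Take $g=1+\sum_{j=1}^{J+1}\gamma_j\langle\lambda\rangle^{2j}$. The affine map $\gamma\mapsto(c_1,\dots,c_J,\kappa)$ is triangular. Its diagonal is $1,\dots,1,\kappa_{\alpha-2J-2}(0)$, so it is invertible by (5).

Given $u=(u_\theta,u_\beta)$, put $\theta_N=\theta_0+u_\theta/\sqrt N$ and solve
$$\beta(\alpha_N,g_N,m)=\beta(\alpha_0,1,m)+u_\beta/\sqrt N .$$
Every exponent of $1/m$ occurring in $\beta$ is strictly less than $\tau$. Also $m^{\alpha_N-\alpha_0}\to1$ when $\tau>0$. So there is a solution with $\gamma\to0$, and $g_N\in\mathcal G$ eventually. If $\beta$ is empty, take $g_N=1$. By (2),
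$$\sqrt N(f_{\theta_N,g_N}/f_{\theta_0,1}-1)\to u^\top\nabla\log f\quad\text{in }L^2 .$$
By Lemma 2(b), this submodel is locally asymptotically normal with information $\mathcal I_\tau(\theta_0)$. The Hájek–Le Cam theorem [20, Theorem 3.11.5] bounds the local minimax risk for $u_\theta$ below by the expected loss under the corresponding marginal of $N(0,\mathcal I_\tau^{-1})$. This is $E\,\mathsf w(\mathcal Z)$. ∎

*Proof of the last claim in Remark 3.* Suppose a linear combination of the scores vanishes. The logarithmic singularities at $\nu\ne0$ force the coefficients of the $D_j$-scores to vanish. Multiply the combination by $Z_\alpha$. For small $\omega>0$ we obtain
$$\omega^{-\alpha}\{R(\omega)+u\log\omega+P(\omega^2)\}+\text{an even analytic function}=0 .$$
Here $R$ is even, analytic and periodic. The polynomial $P$ has $P(0)=0$ and comes from the non-constant components of $\mathbf b_\alpha$. As $\alpha$ is not an even integer, $u=0$ and $R=-P(\omega^2)$. Periodicity gives $P=R=0$. Hence all coefficients of $\mathbf b_\alpha$ vanish, and the combination involves only the scores of $\theta$. ∎

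### A.4. Proof of Theorem 3(a)

We combine quadratic variations, as in Istas and Lang [12], by Richardson extrapolation. Cancelling successive bias terms is familiar in memory estimation; see Andrews and Sun [1]. Here the number of cancelled terms grows, while the weights must stay summable.

**Lemma 3.** *For large $K$, let $M=10K^2$, $n_{-1}=4M$, $n_0=2M$, and $n_i=\lceil M/i\rceil$ for $1\le i\le K$. There are weights with $|w_i|\le C(i+2)^{-2}$ such that*
$$\sum_iw_i\log n_i=1,\qquad\sum_iw_in_i^{-2l}=0\quad(0\le l\le K).$$

*Proof.* Put $u_i=M/n_i$ and use the partial fractions
$$\prod_k(1+t/u_k^2)^{-1}=\sum_i\frac{w_i}{t+u_i^2},\qquad w_i=u_i^2\prod_{k\ne i}(1-u_i^2/u_k^2)^{-1}.$$
The left side is $O(t^{-K-2})$ at infinity, which gives the vanishing moments. Integration over $t>0$ gives $2\sum w_i\log n_i\ge(\sum u_k^{-2})^{-1}$. This is bounded below, so we may normalize once the $w_i$ are bounded as claimed.

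For $i\ge1$ we have $i-i^2/M\le u_i\le i$. Hence, for distinct $i,k\ge1$,
$$|1-u_i^2/u_k^2|\ge|1-i^2/k^2|(1-\eta_{ik})^2,\qquad \eta_{ik}=\frac{i^2+k^2}{M|i-k|}\le\frac15 .$$
Now $\sum_k\eta_{ik}\le C+Ci^2K^{-2}\log K$, whereas
$$\prod_{1\le k\le K,\,k\ne i}|1-i^2/k^2|=\frac{(K-i)!\,(K+i)!}{2\,K!^2}\ge\tfrac12e^{i^2/(2K)}.$$
So the product of $|1-u_i^2/u_k^2|$ over $k\ge1$, $k\neq i$, is bounded below. The factors $k=-1,0$ then give $|w_i|\le Ci^{-2}$. The weights $w_{-1},w_0$ are bounded because $u_k\ge0.9k$ for $k\geq1$. ∎

Fix an integer $p$ such that, throughout $\Xi$, $2p-2$ exceeds $\alpha$ and the orders of all zeros of $S_D$. Define the trigonometric polynomials
$$\Omega=\prod_j\Big(\frac{\langle z_j\omega\rangle}{\langle\omega\rangle}\Big)^{2p},\qquad\Omega_0=\langle\omega\rangle^{2p}\Omega,\qquad\varphi(x)=\langle2x\rangle^{2p}-\langle x\rangle^{2p}=\sum_{k=1}^{2p}\varphi_k\cos kx .$$
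Let $k_1$ bound the degrees of all products $A_\Theta A_{\Phi'}$ and $A_\Phi A_{\Phi'}$, and put $k_0=k_1+\deg\Omega_0$.

For an integer $J\ge\max_\Xi\alpha/2$, let $L=C_1J$ and $K=C_2J$, with integers $C_1,C_2$ chosen below. Define
$$\mathcal V_{0,n}Y=n^{1-\alpha}\int\varphi(n\omega)\Omega Y,\qquad \mathcal V_{\nu,n}Y=\int_{1\le|x|\le2}Y(\nu+Lx/n)\,dx\quad(\nu\in\mathcal P\setminus\{0\}),$$
$$\mathcal R_\nu=\sum_iw_i\mathcal V_{\nu,n_i},\qquad\|Y\|_*=\max_{0\le n\le2L}\Big|\int\Omega_0Y\cos n\omega\Big| .$$
The next lemma shows that $\mathcal R_\nu$ nearly annihilates every change in the short-memory components.

**Lemma 4.** *The constants $C_1,C_2$ can be chosen so that the following holds. Let $Y=A_1F_{\alpha,g_1}-A_2F_{\alpha,g_2}$, where $g_1,g_2\in\mathcal G$ and $A_1,A_2$ are uniformly bounded even trigonometric polynomials of degree at most $k_1$. Then*
$$|\mathcal R_\nu Y|\le2^{-J}\|Y\|_*+Cm^{-2J},\qquad\nu\in\mathcal P .$$

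*Proof.* By continuity we may assume that $\alpha$ is not an integer. For large $C_1$, (2) gives $\sum_{n>L/2}|r_n|\le Cm^{-2J}$. The functionals are uniformly bounded on $L^\infty$. So it suffices to prove $|\mathcal R_\nu Y|\le2^{-J}\|Y\|_*$ for
$$Y=\sum_{j\le J}P_jZ_{\alpha-2j}+P,$$
where $P_j,P$ are even trigonometric polynomials of degrees at most $k_1$ and $L/2+k_1$.

Call $s(\omega)=\pi^{-1}\sin(\pi\alpha/2)\sum_jP_j(\omega)\omega^{2j}$ the symbol of $Y$. Then $\Omega Y$ and $\Omega_0Y$ have symbols $\Omega s$ and $\Omega_0s$. Write either symbol as $e=\sum_le_l\omega^{2l}$. Since
$$-\partial_n^2\{a(\gamma)n^{\gamma-1}\}=a(\gamma-2)n^{\gamma-3},$$
Taylor's formula and (5) show that the corresponding Fourier coefficient at $n>L$ is
$$n^{\alpha-1}T_e(1/n),\qquad T_e(y)=\sum_l(-1)^l\Gamma(2l+1-\alpha)e_ly^{2l}.\tag{10}$$

*Step 1: the first $O(J)$ Taylor coefficients control the rest.* This is an argument of Turán type. The function $e$ is a combination of the $\omega^je^{ik\omega}$ with $j\le2J$ and $|k|\le k_0$. Therefore
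$$\sum_l(-1)^l(2l)!\,e_ly^{2l}=\frac{Q(y)}{\prod_{k=1}^{k_0}(1-k^2y^2)^{2J+1}},\qquad\deg Q\le J_1:=(2k_0+1)(2J+1).$$
Put $H(e)=\max_{2l\le J_1}(2l)!\,|e_l|L^{-2l}$. Multiplying out shows that the coefficients of $Q$ satisfy $\sum_i|Q_i|L^{-i}\le C^JH(e)$. Cauchy's estimate on $|y|=R/L$ then gives
$$(2l)!\,|e_l|L^{-2l}\le C^JR^{J_1-2l}H(e),\qquad1\le R\le L/(2k_0),\tag{11}$$
with $C$ independent of $C_1$.

*Step 2: $\|Y\|_*$ controls the coefficients.* Take $e=\Omega_0s$. Then $e_l=0$ for $l<p$, and $\Gamma(2l+1-\alpha)/(2l)!\asymp l^{-\alpha}$ for $l\ge p$. By (11) with $R\ge2$, truncating $T_e$ at degree $2J_1$ changes it by at most $C^JR^{-J_1}H(e)$ on $|y|\le1/L$.

By (10), $|T_e(1/n)|\le\|Y\|_*$ for $L<n\le2L$. Among these points $L/n$, choose $2J_1+1$ that are separated by a fixed multiple of $1/J_1$. Lagrange interpolation in the variable $Ly$ gives
$$H(e)\le C^J\{\|Y\|_*+R^{-J_1}H(e)\},$$
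again with $C$ independent of $C_1$. Take $R=C_1/(2k_0)$, and fix $C_1$ so large that the last term can be absorbed. Then $H(\Omega_0s)\le C^J\|Y\|_*$. From now on $C$ may depend on $C_1$, but within this proof not on $C_2$.

Cauchy's estimate and (11) give $H(e)\le\max_{|\omega|=1}|e|\le C^JH(e)$ for either symbol. Since $2-2\cos\omega\ne0$ on the complex circle $|\omega|=1$, also $H(\Omega s)\le C^J\|Y\|_*$. Thus, for both symbols and all $l$,
$$(2l)!\,|e_l|\le C^J(L/2)^{2l}\|Y\|_*.\tag{12}$$

*Step 3: extrapolation.* Take $C_2\ge C_1$, so that $n_i\ge10K>L$. By (10),
$$\mathcal V_{0,n}Y=2\pi\sum_k\varphi_kk^{\alpha-1}T_{\Omega s}(1/(kn)).$$
The weights remove the terms with $l\le K$, and (12) gives $|\mathcal R_0Y|\le C^J4^{-K}\|Y\|_*$.

Now let $\nu\in(0,2\pi)$, and put $\phi(\zeta)=\zeta^{\alpha-1}T_{\Omega_0s}(1/\zeta)$. By (12), $|\phi(\zeta)|\le C^J\|Y\|_*|\zeta|^{-3}$ on $\operatorname{Re}\zeta\ge L$. The residue theorem gives Lindelöf's formula
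$$\sum_{n>L}\phi(n)e^{in\omega}=\int_{\operatorname{Re}\zeta=L+1/2}\frac{\phi(\zeta)e^{i\zeta\omega}}{1-e^{2\pi i\zeta}}\,d\zeta .$$
The right side is analytic for $0<\operatorname{Re}\omega<2\pi$. Apply it at $\omega$ and at $2\pi-\omega$, and bound the Fourier terms with $|n|\le L$ directly. This gives $|\Omega_0Y|\le C^J\|Y\|_*$ on a fixed small disc $|\omega-\nu|\le r$. By the maximum principle, the same bound holds for $Y$.

Hence $\mathcal V_{\nu,n}Y$ is an even analytic function of $y=1/n$, bounded by $C^J\|Y\|_*$ for $|y|\le r/(2L)$. If $10K\ge4L/r$, it follows again that $|\mathcal R_\nu Y|\le C^J4^{-K}\|Y\|_*$. A large $C_2$ completes the proof. ∎

*The estimator.* Let $h=N^{-\epsilon}$ with $\epsilon$ small. By (3) and Lemma 1, the ratio of the integrals of $I_N$ over $2h\le|\omega-\nu|\le4h$ and over $h\le|\omega-\nu|\le2h$ is $2^{\mu_\nu+1}+O_P(h)$. This gives a pilot estimate of $(d,D)$ with error $O_P(N^{-\epsilon})$. All orders in probability below are uniform in $m,\xi,g$.

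Take $J=\lceil\ell\rceil+J_0$ with $J_0$ a large constant. Then $J\le C\log N$ and $m^{-2J}\le N^{-2}$. For a candidate $\xi'$ and a function $X$, put $X_k=X\cos(k\omega)/S_{D'}$ and
$$\|X\|_{\xi'}=\sum_{k=0}^{k_1}\Big\{\|X_k\|_*+|\mathcal R_0X_k|+\sqrt J\sum_{\nu\ne0}|\mathcal R_\nu X_k|\Big\},$$
where $\mathcal R_0$ is formed with $\alpha'$. Minimize $\|I_N-f_{\theta',g'}\|_{\xi'}$ over $\sigma'\ge0$, $g'\in\mathcal G$, and those $\xi'\in\Xi$ whose memory parameters are within $N^{-\epsilon/2}$ of the pilot. The class $\mathcal G$ is compact under locally uniform convergence, so a minimizer exists if there is any candidate. Its memory parameters are $(\tilde d,\tilde D)$; if there is no candidate, define them arbitrarily. With probability tending to one, the true parameter is a candidate.

*Stochastic error.* Let $f$ be the true density. By the choice of $p$, all weight functions in $\|\cdot\|_{\xi'}$ and their derivatives in $(d',D')$ are bounded by powers of $\log N$. At $\xi'=\xi$, the norm $\|\phi f\|_2$ in Lemma 1 has the following orders:

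- $O(1)$ for each of the $2L+1$ integrals in $\|\cdot\|_*$;
- $O(\sqrt n)$ for $\mathcal V_{0,n}$, because $|\varphi(n\omega)|\le C\min(1,|n\omega|^{2p})$;
- $O(\sqrt{n/L})$ for $\mathcal V_{\nu,n}$ with $\nu\ne0$.

Since $n_i\le CJ^2$ and $\sum|w_i|\le C$, we get $E\|I_N-f\|_\xi\le CJ/\sqrt N$. Applying (7) to the derivatives in $(d',D')$ shows that $\|I_N-f\|_{\xi'}$ differs from $\|I_N-f\|_\xi$ by $o_P(N^{-1/2})$, uniformly over candidates.

Let primes now denote the minimizer. The triangle inequality gives $\|f-f'\|_{\xi'}=O_P(J/\sqrt N)$. Hence $Y=A_\Phi A_{\Phi'}(f-f')/S_{D'}$ satisfies
$$\|Y\|_*+|\mathcal R_0Y|+\sqrt J\sum_{\nu\ne0}|\mathcal R_\nu Y|=O_P(J/\sqrt N).\tag{13}$$
The term $n=0$ of $\|Y\|_*$ also shows that $\sigma'\le C$ with probability tending to one.

*Deterministic error.* Let $\delta_\nu=\mu_\nu-\mu'_\nu$ and $\Delta=\max|\delta_\nu|\le CN^{-\epsilon/2}$. With $A=A_\Theta A_{\Phi'}$, write $Y=Y_0+Y_1$, where
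$$Y_0=AF_{\alpha',g}-\sigma'^2A_{\Theta'}A_\Phi F_{\alpha',g'},\qquad Y_1=AF_{\alpha',g}(e^\Psi-1),\qquad\Psi=\log\frac{S_DF_{\alpha,g}}{S_{D'}F_{\alpha',g}}.$$
Since $\|Y_1\|_*\le C\Delta$, Lemma 4 gives
$$|\mathcal R_\nu Y_0|\le2^{-J}(\|Y\|_*+C\Delta)+CN^{-2}.\tag{14}$$
By (3), near each $\nu\in\mathcal P$,
$$\Psi=\delta_\nu\log|\omega-\nu|+\eta_\nu+O(\Delta|\omega-\nu|),\qquad \eta_\nu=O(\Delta).$$

For $\nu\ne0$, we use $\sum w_i=0$, $\sum w_i\log n_i=1$ and $\sum|w_i|(L/n_i)^{1/2}\le CJ^{-1/2}$. They give
$$\mathcal R_\nu Y_1=-2(AF_{\alpha',g})(\nu)\,\delta_\nu+O(\Delta J^{-1/2}).\tag{15}$$
The second-order term $O(\Delta^2\log^2J)$ has been absorbed in the error.

For $\nu=0$, fix $0<\eta<\min(1/2,\min_\Xi\alpha-1)$. On $0<|\omega|\le\pi$,
$$\Omega Y_1=(\Omega A)(0)|\omega|^{-\alpha'}(\delta_0\log|\omega|+\eta_0)+O(\Delta|\omega|^{\eta-\alpha'}+\Delta^2|\omega|^{-\eta-\alpha'}).$$
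In $\mathcal V_{0,n}$, extend the integral of the first term to $\mathbb R$ and substitute $x=n\omega$. The errors total $O(\Delta n^{-\eta}+\Delta^2n^\eta)$. Therefore
$$\mathcal R_0Y_1=-\delta_0(\Omega A)(0)(2^{\alpha'-1}-1)\int_{\mathbb R}\langle x\rangle^{2p}|x|^{-\alpha'}dx+O(\Delta J^{-\eta}).\tag{16}$$

The coefficients of $\delta_\nu$ in (15) and (16) are bounded away from zero. So (13)–(16) yield
$$|\delta_0|\le O_P(J/\sqrt N)+C\Delta J^{-\eta},\qquad|\delta_\nu|\le O_P(\sqrt{J/N})+C\Delta J^{-1/2}\quad(\nu\ne0).$$
For large $J_0$, these imply $\Delta=O_P(J/\sqrt N)$. Substituting back gives $\delta_\nu=O_P(\sqrt{J/N})$ for $\nu\ne0$. Since $J\asymp\ell$, the result follows from (4). ∎

### A.5. Proof of Theorem 3(b)

Fix a point of $\Xi_0$ with non-integer $\alpha$, and write $F=F_{\alpha,1}$. We show that a change in $g$ can imitate a change in any memory parameter. Note that $F_{\alpha,G}$ is linear in $G$.

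**Lemma 5.** *For all $K\ge K_0$ and $m\ge2$, there are even trigonometric polynomials $G_0,G_1,\dots,G_c$ of degree $O(K)$, bounded by $m^{CK}$ in $|\operatorname{Im}\lambda|\le\rho$, such that*
$$\Big\|\frac{\partial_\alpha F-F_{\alpha,G_0}}F\Big\|_2\le\frac CK,\qquad\Big\|\log\langle z_j\omega\rangle-\frac{F_{\alpha,G_j}}F\Big\|_2\le\frac C{\sqrt K}.$$

*Proof.* Fix an integer $k\ge\alpha+1$. In this proof, $L=8kK$, $P=9kK$ and $M=mK^2$.

*Step 1: reduction to rational approximation.* Put $b_i=i-\alpha/2$ for $1\le i\le P$. The $i$th smallest of the numbers $|b_1|,\dots,|b_P|$ is at most $i$. If $G=\sum_{j=0}^P\gamma_j\langle\lambda\rangle^{2j}$, then by (5) the $n$th Fourier coefficient of $F_{\alpha,G}$ is $m^{1-\alpha}\kappa_\alpha(mn)r(mn)$, where
$$r(t)=\sum_{j=0}^P\gamma_j\frac{(-1)^j\Gamma(2j+1-\alpha)/\Gamma(1-\alpha)}{\prod_{i\le j}(t^2-b_i^2)} .$$
These functions form the space $\mathcal Q$ of ratios $p(t^2)/\prod_{i\le P}(t^2-b_i^2)$ with $\deg p\le P$.

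We have $\gamma_0=r(\infty)$. For $j\ge1$, the $j$th term is recovered by integrating $r\prod_{i<j}(t^2-b_i^2)$ in the variable $t^2$ over the circle of radius $16P^2$. Since $(CP)^{2j}/(2j)!\le e^{CP}$, it follows that
$$\sup_{|\operatorname{Im}\lambda|\le\rho}|G|\le C^K\max_{|t|=4P}|r(t)|.\tag{17}$$

*Step 2: an auxiliary function.* Define
$$Q(t)=\frac{\prod_{n=1}^L(1-m^2n^2/t^2)}{\prod_{i=1}^P(1-b_i^2/t^2)},\qquad R(y)=\Big\{\frac{\sin((2K+1)\arcsin y)}{(2K+1)y}\Big\}^k,$$
and put $W(t)=Q(t)R(mL/t)$.

For $|t|>mL$ we have $\log Q(t)=-\sum_{l\ge1}p_l(m/t)^{2l}/l$, where $p_l=\sum_{n\le L}n^{2l}-\sum_i(b_i/m)^{2l}$. Since $m\ge2$ and $(P+1)/L\le5/4$, the second sum is at most $(5/4)^{2l+1}4^{-l}\le1/2$ times the first. This is the step that fails without aggregation. It gives $0<p_l\le2p_1L^{2l-2}$. Hence $|Q|\le1$ for real $t>mL$. The same holds for $|t|\ge4mL$ with $|\arg t|\le\pi/8$, where the term $l=1$ dominates.

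The function $R$ is an even polynomial of degree $2kK$ with zeros $\pm\sin(\pi i/(2K+1))$, $1\le i\le K$. Thus
$$W(t)=\prod_{i=1}^P\frac{t^2-x_i^2}{t^2-b_i^2},$$
where the ordered positive zeros satisfy $x_i\ge i$ and $x_P\ge M$. Pairing zeros with poles gives, for real $u$,
$$W(iu)\ge\max\Big\{1,\frac{u^2+M^2}{u^2+P^2}\Big\}.\tag{18}$$
Directly from its definition, $|W|\le m^{CK}$ on $|t|\ge2P$.

*Step 3: construction of $G_0$.* Let $\psi$ be the digamma function, let $x_0$ be the fractional part of $\alpha/2$, and put $H(t)=\psi(t+x_0)+\psi(t+1-x_0)$. Differentiate (5) and use $\psi(z+1)=\psi(z)+1/z$. The $n$th coefficient of $\partial_\alpha F$ is
$$m^{1-\alpha}\kappa_\alpha(t)\Big\{\frac{H(t)}2+\frac{a'(\alpha)}{a(\alpha)}-\log m+\sum_{1\le i<\alpha/2}\frac{b_i}{t^2-b_i^2}\Big\},\qquad t=mn .$$
All terms in braces except the first lie in $\mathcal Q$.

The reflection formula gives $\operatorname{Im}H(iu)=\pi\sinh(2\pi u)/(\cosh2\pi u-\cos2\pi x_0)$. Apply Poisson's formula to $\{H(t)-H(0)\}/t$, which is bounded and analytic in the right half-plane. This gives
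$$H(t)-H(0)=\int_0^\infty\frac{t^2\chi(u)}{t^2+u^2}du,\qquad0\le\chi(u)=\frac{2\operatorname{Im}H(iu)}{\pi u}\le C\min(1,1/u).$$
Following the Hermite–Walsh formula for rational interpolation, set
$$E(t)=W(t)\int_0^\infty\frac{t^2\chi(u)}{(t^2+u^2)W(iu)}du .$$

For each $u$, the function $t^2\{1-W(t)/W(iu)\}/(t^2+u^2)$ lies in $\mathcal Q$. On $|t|=4P$ it is bounded by $m^{CK}\min(1,P^2/u^2)$. This bound is immediate unless $3P\le u\le5P$, and in that case it follows from the maximum principle on $|t|\ge2P$. Hence $H-E\in\mathcal Q$. By (17), we obtain $G_0$ of the required size such that $\partial_\alpha F-F_{\alpha,G_0}$ has Fourier coefficients
$$e(n)=\tfrac12m^{1-\alpha}\kappa_\alpha(mn)E(mn),\qquad n\ge0 .$$
These vanish for $0\le n\le L$.

*Step 4: the error.* Put $h_x=\min(1,x/K^2)$. For real $x>L$ we have $|R(L/x)|\le Ch_x^k$. If $x\ge8L$, the same bound holds for $R(L/\zeta)$ on the disc $|\zeta-x|\le xh_x/4$, because there $|L/\zeta|\le1/6$ and $|\operatorname{Im}(L/\zeta)|\le C/K$.

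By (18) and $P^2\le CM$, the integral in $E(t)$ is at most $C\log(2+|t|/M)$ in modulus for $|\arg t|\le\pi/8$. Stirling's formula now gives
$$|e|\le Cx^{\alpha-1}h_x^k\log(2+x/K^2),$$
both at real $x>L$ and on these discs. By Cauchy's estimate, each derivative costs a factor $C/(xh_x)$.

Split the even sequence $e$ by a smooth dyadic partition of unity. The initial piece, supported on $|n|\le32L$, has $\ell^2$ norm $O(K^{\alpha-1/2-k})=O(1/K)$. A piece at scale $x$ has $\ell^2$ norm at most $Cx^{\alpha-1/2}h_x^k\log(2+x/K^2)$. Its $k$th difference obeys this bound multiplied by $(xh_x)^{-k}$. By the Parseval and Hölder inequalities, its Fourier series multiplied by $|\omega|^\alpha$ has $L^2$ norm at most
$$Cx^{-1/2}h_x^{k-\alpha}\log(2+x/K^2).$$
As $k-\alpha\ge1$, the sum over dyadic $x$ is $O(1/K)$. The pieces also sum to $\partial_\alpha F-F_{\alpha,G_0}$ as distributions, so the two limits agree away from zero. Since $1/F\asymp|\omega|^\alpha$, the first assertion follows.

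*Step 5: imitation of $\cos n_0\omega$ for $0\le n_0\le K$.* Take
$$r(t)=\frac{\prod_{0\le n\le L,\ n\ne n_0}(t^2-m^2n^2)}{\prod_{i\le P}(t^2-b_i^2)}\in\mathcal Q .$$
The bound $|Q|\le1$ gives $|r(mn)|\le2(mn)^{-2kK}$ for $n>L$. At $t=mn_0$, the numerator has modulus at least $m^{2L}L!^2/2$. The denominator has modulus at most
$$\prod_{i\le P}(m^2n_0^2+i^2)\le m^{2P}4^{-P}P!^2e^{2\pi K},$$
with an additional factor $(2/m)^{2P}$ when $n_0=0$. Also $|\kappa_\alpha(t)|\asymp(1+t)^{\alpha-1}$ at integers $t\ge0$.

Scale $r$ so that the $n_0$th Fourier coefficient of the corresponding $F_{\alpha,G}$ is 1. Its other coefficients with $0\le n\le L$ vanish. Those with $n>L$ are at most
$$Cn^{\alpha-1}(P/n)^{2kK}4^{-P}e^{2\pi K}.$$
For $n_0=0$, the additional factor has absorbed $m^{\alpha-1}$. These bounds sum to $O(e^{-K})$. So a multiple of $F_{\alpha,G}$ is uniformly within $Ce^{-K}$ of $\cos n_0\omega$. On $|t|=4P$, the unscaled $r$ is at most $(Cm)^{2L}P^{-2kK}$, so (17) gives $|G|\le m^{CK}$.

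*Step 6: construction of $G_j$.* Let $Y=F\log\langle z_j\omega\rangle+\partial_\alpha F$, and let $\varrho(\omega)$ be the distance from $\omega$ to $\mathcal P$. By (3), $Y/F$ is bounded near 0. Near $\nu\ne0$, $Y$ is a constant multiple of $\log|\omega-\nu|$ plus a bounded function. Everywhere, $|Y'|\le C|\omega|^{-\alpha}/\varrho$.

Obtain $Y_K$ from $Y$ by linear interpolation across the intervals $[\nu-1/K,\nu+1/K]$. Then $\|(Y-Y_K)/F\|_2\le CK^{-1/2}$ and
$$|Y_K'|\le C(|\omega|+1/K)^{-\alpha}(\varrho+1/K)^{-1}.$$
Translation by $x$ changes this majorant by a factor of at most $(1+K|x|)^{\alpha+1}$.

Convolve $Y_K$ with a Jackson kernel of degree at most $K$ that is bounded by $CK(1+K|x|)^{-\alpha-4}$. The resulting error is at most $C/K$ times the majorant, so after division by $F$ it has norm $O(K^{-1/2})$. The convolution is a cosine polynomial of degree at most $K$ with coefficients $O(K^\alpha)$. By Step 5, it is uniformly within $O(K^{\alpha+1}e^{-K})$ of some $F_{\alpha,G}$ with $|G|\le m^{CK}$. Take $G_j=G-G_0$. ∎

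We now prove Theorem 3(b). Let $K=\lfloor\epsilon_1\ell\rfloor$ with $\epsilon_1$ small. If $K\ge K_0$, then $\ell\ge2$, so $m\le N$ and
$$m^{CK}\le(mN)^{C\epsilon_1}\le N^{1/8}.$$
If $K<K_0$, then $\ell$ is bounded. In that case take $K=1$ and all $G_j=0$, for which the two inequalities of Lemma 5 are trivial. In both cases $K\asymp\ell$.

Compare the chosen point of $\Xi_0$, with $\sigma^2g=1$, to one of the alternatives
$$\alpha\mapsto\alpha+t,\quad\sigma^2g=1-tG_0,\quad t=\epsilon_2K/\sqrt N;$$
$$D_j\mapsto D_j+t,\quad\sigma^2g=1+2tG_j,\quad t=\epsilon_2\sqrt{K/N}.$$
For large $N$, uniformly in $m$, each alternative has $\xi\in\Xi_0$ and $g\in\mathcal G$.

Write the ratio of the two spectral densities as $1+h$. Lemma 5 and Taylor's formula give
$$\|h\|_2\le C\epsilon_2N^{-1/2}+O(t^2N^{1/8}).$$
By Lemma 2(a), the total variation distance is at most $1/2$ when $\epsilon_2$ is small and $N$ is large. Every test between the two laws then has an error probability of at least $1/4$. The two values of $d$ differ by $t/2$ in the first comparison, and those of $D_j$ differ by $t$ in the second. This proves both bounds. ∎
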